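# A universal circular law for the planar Vlasov–Poisson and Schrödinger–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior near vacuum of the repulsive Vlasov–Poisson and Schrödinger–Poisson equations in $\mathbb R^2$, without symmetry, screening or an external field. The density satisfies $\|\rho(t)\|_\infty\sim(2\pi t^2\ln t)^{-1}$. After rescaling, it converges strongly to the uniform law on a disc at an almost optimal rate, and the solution scatters in a modified sense. For data of arbitrary size, the circular law holds unless every limit of the rescaled density gives positive mass to a curve. It holds for all radial data. For small data and for radial data, this answers a question of Dolbeault and Rein.

## 1. Introduction

Let $K(x)=x/|x|^2$ on $\mathbb R^2$ and let $0<\hbar\le1$. We study

$$\partial_tf+v\cdot\nabla_xf+(K*\rho)\cdot\nabla_vf=0,\qquad \rho=\int f\,dv,\tag{VP}$$

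$$i\hbar\partial_t\psi+\tfrac{\hbar^2}2\Delta\psi=V\psi,\qquad V=-\ln|\cdot|*\rho,\qquad\rho=|\psi|^2.\tag{SP}$$

The data are $0\le f_0\in C_c^\infty(\mathbb R^4)$ or $\psi_0\in\mathcal S(\mathbb R^2)$, with mass $M=\int\rho>0$.

For (VP) there is a unique global smooth solution, compactly supported at each time [UO]. Equation (SP) is globally well posed in $\{\psi\in H^1:\sqrt{\ln\langle x\rangle}\,\psi\in L^2\}$ [Ma]. Schwartz regularity persists by the usual commutator induction, because $\|\nabla V\|_\infty\lesssim\|\psi\|_{H^1}^2$ and $\|\nabla^2V\|_{H^s}\lesssim\|\rho\|_{H^s}$.

Let $\ddot\tau=M/\tau$, $\tau(0)=1$, $\dot\tau(0)=0$. By the dispersion lemma of [CG],

$$\tau(t)=t\sqrt{2M\ln t}\,\bigl(1+O(\ell)\bigr),\qquad \ell=\frac{\ln\ln t}{\ln t}.\tag{1}$$

With $\mathbb D$ the unit disc, set

$$R(t,y)=M^{-1}\tau^2\rho(t,\tau y),\qquad \nu=\pi^{-1}\mathbf 1_{\mathbb D}.$$

### Previous results

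In one dimension, Batt, Kunze and Rein [BKR] proved convergence to a universal profile for (VP). In three dimensions, small solutions decay at the free rate [BD] and scatter in a modified sense (see [IPWW]). Huang and Xie [HX] recently extended three-dimensional modified scattering, for both models, to the potentials $|x|^{-\alpha}$ with $0<\alpha\le\frac12$. In the plane, the dynamics near vacuum have been described with screening [IRW] or an external potential [BVV].

For the planar problem itself, the best results I know are the following.

* Dolbeault and Rein [DR] introduced the rescaling by $\tau$ and a Lyapunov functional. They asked whether the rescaled solution converges, in the sense of measures, to $\nu$ with all particles at rest. They showed that the analogous statement fails in dimension at least three and left dimension two open [DR, §4].
* Ben-Artzi, Morisse and Pankavich [BMP] treated radial data with angular momentum bounded away from zero. They found the growth rates of the support and proved
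$$(t^2\ln t)^{-1}\lesssim\|\rho\|_\infty\lesssim t^{-1},\qquad (t\sqrt{\ln t})^{-1}\lesssim\|K*\rho\|_\infty\lesssim t^{-1}.$$
They posed modified convergence of $f$ as an open problem.

I know of no earlier result giving the asymptotic profile or the sharp density decay for either planar equation, even for small data.

### New results

For (VP) and (SP) respectively, measure the data by

$$\varepsilon_0=M+\int_{\mathbb R^2}\langle b\rangle\,\|f_0(x,x+b)\|_{H^4_x}\,db,\qquad \varepsilon_0=\|e^{-i|x|^2/2\hbar}\psi_0\|_{H^4}^2 .$$

**Theorem 1.** There are absolute constants $\varepsilon_*,C>0$ such that, if $\varepsilon_0\le\varepsilon_*$, the following hold for both equations.

**(a) Sharp decay.** For all $t\ge0$,
$$\|\rho(t)\|_\infty\le\frac{C\varepsilon_0}{(1+t)^2\,(1+\varepsilon_0\ln(1+t))},\qquad\text{and}\qquad \lim_{t\to\infty}t^2\ln t\,\|\rho(t)\|_\infty=\frac1{2\pi}.$$

**(b) Circular law.** We have $\|R(t)-\nu\|_{L^1}=O(\sqrt\ell)$, and uniformly in $y$,
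$$M^{-1}\tau\,(K*\rho)(t,\tau y)\longrightarrow y/\max(1,|y|^2).$$
If the total momentum is nonzero, then $\|R(t)-\nu\|_{L^1}\gtrsim(\ln t)^{-1/2}$ for large $t$.

**(c) Modified scattering.** The profile $g$ defined in (16) or (17) below converges at rate $O(t^{-1/2})$, uniformly for (VP) and in $L^2$ for (SP).

The modifier in (c) comes from a Hamilton–Jacobi equation with the self-consistent potential, so it depends on the solution.

Theorem 1 also covers data of any size with a strong outward drift, namely $f_0(x,v-\Lambda x)$ or $e^{i\Lambda|x|^2/2\hbar}\psi_0$ with $\Lambda$ large. For such data, $f(t/\Lambda,x,\Lambda v)$ solves (VP), and $\Lambda^{-1}\psi(t/\Lambda)$ solves (SP) with parameter $\hbar/\Lambda$. In both cases $\varepsilon_0=O(\Lambda^{-2})$.

**Theorem 2.** Let the data have arbitrary size. Then $\int|y|^2R=\frac12+O(1/\ln t)$, and exactly one of the following holds.

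**(I)** $R(t)\to\nu$ in the Wasserstein distance $W_2$, and the rescaled kinetic energy $k/2$ of §2 tends to zero.

**(II)** Every weak limit point of $R(t)$ as $t\to\infty$ gives positive mass to some $C^1$ curve.

Alternative (I) holds for all rotation-invariant data. It also holds whenever, for some $p>1$,
$$\liminf_{t\to\infty}\,(t^2\ln t)^{1-1/p}\|\rho(t)\|_p<\infty,$$
and hence for the data of Theorem 1.

For (VP), alternative (I) gives the convergence asked for in [DR]. I do not exclude (II) for general large nonradial data, and that part of their question remains open.

### Method

Carles and Gallagher [CG] proved that a universal Gaussian attracts the rescaled density for the defocusing logarithmic Schrödinger equation. Their key idea is that, after rescaling and passing to hydrodynamic variables, friction dominates inertia. The Hamiltonian equation then follows a dissipative first-order equation in a slow time.

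Here that equation is $\partial_\theta N+\operatorname{div}(N\,K*N)=0$, whose bounded solutions spread as a circular patch [BLL]. The difficulty is to justify the reduction for all time. As the patch forms, derivatives of $N$ grow, and the available bound is doubly exponential in the slow time $\ln\theta$. Smallness does not improve the exponent, since $\|N\|_\infty\sim1/(2\pi\theta)$ for all the data considered. We compute this exponent, which is $1/\pi$. It is small enough for inertia to remain negligible.

## 2. The rescaled equations

This section applies to all data. Put $\sigma=\dot\tau/\sqrt M$. Then $\tau=e^{\sigma^2/2}$, $d\sigma/dt=\sqrt M/\tau$ and $\sigma^2\sim2\ln t$. Here and in §5, a prime on a time-dependent quantity denotes $\partial_\sigma$.

For (VP), let $y=x/\tau$ and $p=(v-\dot\tau y)/\sqrt M$. The characteristics become
$$\frac{dy}{d\sigma}=p,\qquad \frac{dp}{d\sigma}=K*R-y-\sigma p.$$
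Let $R,j,\Pi$ be the moments against $1,p,p\otimes p$ of the probability density of $(y,p)$. Put $\kappa=0$.

For (SP), write $\psi=\sqrt M\,\tau^{-1}\chi(\sigma,y)e^{i\dot\tau|x|^2/(2\hbar\tau)}$ and $\kappa=\hbar/(\sqrt M\tau)$. Then $\kappa'=-\sigma\kappa$ and
$$i\kappa\chi'+\tfrac{\kappa^2}2\Delta\chi=\bigl(\tfrac12|y|^2-\ln|\cdot|*R-\ln\tau\bigr)\chi,\qquad R=|\chi|^2.$$
Put $j=\kappa\operatorname{Im}(\bar\chi\nabla\chi)$ and $\Pi=\kappa^2\operatorname{Re}(\nabla\bar\chi\otimes\nabla\chi)$.

In both cases $\Pi\ge0$, $j\otimes j\le R\Pi$, and

$$R'+\operatorname{div}j=0,\qquad j'+\sigma j+\operatorname{div}\Pi=R\,(K*R-y)+\tfrac{\kappa^2}4\nabla\Delta R.\tag{2}$$

Define
$$k=\int\operatorname{tr}\Pi,\qquad F(\mu)=\frac12\int|y|^2d\mu-\frac12\iint\ln|y-z|\,d\mu\,d\mu,\qquad \mathcal E=\frac k2+F(R).$$
Differentiation gives the Lyapunov identity $\mathcal E'=-\sigma k$ of [DR]. Since $\ln_+|y-z|\le|y|+|z|$, we have
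$$F(R)\ge\frac14\int|y|^2R-1+\frac12\iint\ln_+\frac1{|y-z|}\,R(y)R(z).$$
Consequently

$$\sup_\sigma\Bigl(k+\int|y|^2R+\iint\ln_+\frac1{|y-z|}\,R(y)R(z)\Bigr)+\int_0^\infty\sigma k\,d\sigma<\infty.\tag{3}$$

Let $q=\int|y|^2R-\frac12$. Symmetrization gives $\int y\cdot(K*R)R=\frac12$, so (2) yields $q''+\sigma q'+2q=2k$. Equivalently,
$$\bigl(\sigma q'+(\sigma^2-1)q\bigr)'=2\sigma k.$$
The right side is integrable. Thus $(qe^{\sigma^2/2}/\sigma)'=O(e^{\sigma^2/2}/\sigma^2)$, and integration gives

$$\int|y|^2R=\tfrac12+O(\sigma^{-2}).\tag{4}$$

## 3. Friction dominates inertia for all time

Write $[\,\cdot\,]$ for the $C^{1/2}$ seminorm. Matrices carry the operator norm. We need the classical logarithmic estimate with an explicit leading constant, and here positivity matters.

**Lemma 3.** If $N\ge0$ and $0<r_1\le r_2$, then
$$\|\nabla K*N\|_\infty\le\Bigl(\pi+2\ln\frac{r_2}{r_1}\Bigr)\|N\|_\infty+4\pi r_1^{1/2}[N]+r_2^{-2}\|N\|_1.$$

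*Proof.* The matrix $\nabla K*N$ is symmetric. For a unit vector $e$,
$$e\cdot(\nabla K*N)(x)e=\pi N(x)-\mathrm{p.v.}\!\int\frac{\cos2\alpha}{|z|^2}N(x-z)\,dz,$$
where $\alpha$ is the angle between $z$ and $e$. On $|z|<r_1$, subtract $N(x)$. On $|z|>r_2$, bound the kernel by $r_2^{-2}$. In between, use $0\le N\le\|N\|_\infty$ and $\int_0^{2\pi}(\cos2\alpha)_\pm\,d\alpha=2$. ∎

For $\varepsilon>0$ put
$$\lambda(\theta)=1+2\pi\varepsilon\theta,\qquad\eta=\varepsilon/\lambda,$$
so that $\partial_\theta\eta=-2\pi\eta^2$ and $\partial_\theta\lambda=2\pi\eta\lambda$.

**Proposition 4.** There are absolute constants $A,C,\varepsilon_1$ with the following property. Let $\varepsilon\le\varepsilon_1$. On $[0,\Theta]\times\mathbb R^2$, let $(N,u)$ be a smooth solution of

$$\partial_\theta N+\operatorname{div}(Nu)=G,\qquad \partial_\theta u+u\cdot\nabla u+u=E:=K*N,\qquad u(0)=0,\tag{5}$$

with $N\ge0$, $u$ bounded, and $N,\nabla u,G$ continuous in time with values in every $H^s$. Suppose that
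$$\|N(\theta)\|_1\le\varepsilon,\qquad \|N(0)\|_\infty+[N(0)]\le\frac\varepsilon{10},\qquad \|G\|_\infty+[G]+\|G\|_2\le\frac\varepsilon{10}e^{-\theta/8}.$$
Then

$$\|\nabla E\|_\infty\le A\varepsilon\lambda^{-2/3},\qquad \|N\|_\infty\le\eta\,(1+C\varepsilon\lambda^{-1/3}),\tag{6}$$

and, with $C_\varepsilon$ depending only on $\varepsilon$,

$$\int(N-\eta)_+\le C_\varepsilon\,\frac{1+\ln\lambda}{\lambda}.\tag{7}$$

*Proof.* We will fix $A\ge3$ first and then take $\varepsilon_1$ small in terms of $A$. Constants in Steps 1–4 do not depend on $A$.

Put
$$D=\partial_\theta+u\cdot\nabla,\qquad B=\nabla u,\qquad d=\operatorname{tr}B,\qquad\omega=d-2\pi N.$$
Since $\operatorname{div}E=2\pi N$,

$$\begin{aligned}DB+B&=\nabla E-B^2,& Dd+d&=2\pi N-\operatorname{tr}B^2,\\ DN&=-2\pi N^2-N\omega+G,& D\omega+\omega&=-\operatorname{tr}B^2+2\pi Nd-2\pi G.\end{aligned}\tag{8}$$

Because $\lambda(\theta)/\lambda(s)\le e^{2\pi\varepsilon(\theta-s)}$, for $0\le p\le2$ and $\gamma\ge\frac12$ we have

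$$\int_0^\theta e^{-\gamma(\theta-s)}\lambda(s)^{-p}ds\le\frac{\lambda(\theta)^{-p}}{\gamma-4\pi\varepsilon}.\tag{9}$$

Let $\beta=A\varepsilon\lambda^{-2/3}$. Assume on an initial interval that

$$\|N\|_\infty\le2\eta,\qquad\|\nabla E\|_\infty\le\beta.\tag{10}$$

Both inequalities are strict at $\theta=0$, by Lemma 3 with $r_1=r_2=1$. We improve them.

*Step 1: the velocity gradient.* As long as $|B|\le2A\varepsilon$, integrate the equation for $B$ along trajectories and apply (9) with $\gamma=1-2A\varepsilon$. This gives
$$\|B\|_\infty\le1.01\,\beta,$$
and the bound persists by continuity. Hence $|\operatorname{tr}B^2|\le3\beta^2\le\eta$. By (8), (9) and $\eta\le\beta$,
$$\|d\|_\infty\le14\eta,\qquad\|\omega\|_\infty\le C(\beta^2+\varepsilon e^{-\theta/8}).$$

*Step 2: the density.* Since $N^2-\eta^2\ge2\eta(N-\eta)$,
$$D\bigl(\lambda^2(N-\eta)\bigr)\le\lambda^2\bigl(2\eta|\omega|+|G|\bigr).$$
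Initially $N-\eta\le-9\varepsilon/10$. The term with $G$ integrates to at most $8\varepsilon/10+C\varepsilon^2$. The term with $\omega$ integrates to at most
$$C\int_0^\theta\bigl(A^2\varepsilon^3\lambda^{-1/3}+\varepsilon^2\lambda e^{-s/8}\bigr)ds\le CA^2\varepsilon^2\lambda^{2/3}.$$
Therefore

$$\|N\|_\infty\le\eta\,(1+CA^2\varepsilon\lambda^{-1/3})\le1.01\,\eta.\tag{11}$$

*Step 3: the Hölder norm.* Let
$$L(\theta)=1.01\int_0^\theta\beta\le1.01\,\frac{3A}{2\pi}\,\lambda^{1/3}.$$
Between times $s$ and $\theta$, the flow of $u$ changes distances by a factor at most $e^{L(\theta)-L(s)}$. Thus a solution of $D\phi+\gamma\phi=S$ satisfies
$$e^{-L(\theta)/2}[\phi(\theta)]\le e^{-\gamma\theta}[\phi(0)]+\int_0^\theta e^{-\gamma(\theta-s)}e^{-L(s)/2}[S(s)]\,ds.$$

Let $P(\theta)$ and $W(\theta)$ be the suprema over $[0,\theta]$ of $e^{-L/2}[N]$ and $e^{-L/2}[B]$. The Schauder estimate $[\nabla E]\le C[N]$ and the equation for $B$ give $W\le CP+4A\varepsilon W$. Hence $W\le CP$.

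Next, $DN=G-Nd$ and $[Nd]\le C\eta([N]+[B])$. It follows that $P\le\varepsilon+C\int_0^\theta\eta P$. Gronwall's lemma gives

$$[N]\le\varepsilon\lambda^{C_1}e^{L/2}\tag{12}$$

with $C_1$ absolute.

*Step 4: closing the bootstrap.* Apply Lemma 3 with $r_1=\lambda^{-2C_1-2}e^{-L}$ and $r_2=\lambda^{1/2}$. By (11) and (12), with $C_2$ absolute,
$$\|\nabla E\|_\infty\le2.02\,\eta L+C_2\eta(1+\ln\lambda)\le\Bigl(1.01^2\,\frac3\pi+\frac{3C_2}A\Bigr)\beta.$$
Here we used $1+\ln\lambda\le3\lambda^{1/3}$. Since $1.01^2\cdot3/\pi<0.975$, the choice $A=\max(3,300C_2)$ gives $\|\nabla E\|_\infty\le0.985\,\beta$. Together with (11), this improves (10). Thus (6) holds on $[0,\Theta]$.

*Step 5: the excess mass.* Constants may now depend on $\varepsilon$. By the Calderón–Zygmund inequality, $\|\nabla E\|_4\lesssim\|N\|_4\lesssim\lambda^{-3/4}$. Since $\|B\|_\infty$ is small, (8) gives
$$\partial_\theta\|B\|_4+\tfrac12\|B\|_4\lesssim\lambda^{-3/4},\qquad \partial_\theta\|\omega\|_2+\tfrac12\|\omega\|_2\lesssim\|B\|_4^2+\|N\|_4^2+\|G\|_2.$$
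By (9), $\|\omega\|_2\lesssim\lambda^{-3/2}$. Now
$$\partial_\theta(N-\eta)+\operatorname{div}\bigl((N-\eta)u\bigr)=-2\pi\eta(N-\eta)-\eta\omega+G,$$
and $|\{N>\eta\}|\le\varepsilon/\eta=\lambda$. So $X=\int(N-\eta)_+$ satisfies
$$\partial_\theta X+2\pi\eta X\le\lambda^{1/2}\bigl(\eta\|\omega\|_2+\|G\|_2\bigr)\lesssim\lambda^{-2}.$$
Hence $\partial_\theta(\lambda X)\lesssim\lambda^{-1}$, which proves (7). ∎

## 4. Proof of Theorem 1

Set
$$T=1+t,\qquad\theta=\ln T,\qquad z=x/T,\qquad N(\theta,z)=T^2\rho(t,Tz),\qquad E=K*N.$$
We show that both equations have the form (5). Fix a small absolute constant $\delta$ and let $\varepsilon_0\ll\delta$. Constants $C$ in exponents do not depend on $\delta$. Suppose that on $[0,\Theta]$

$$\|N\|_\infty\le\delta,\qquad\|\nabla E\|_\infty\le\delta,\qquad\int_0^\Theta\|\nabla E\|_\infty^2\,d\theta\le\delta.\tag{13}$$

This holds for small $\Theta$.

### 4.1. Auxiliary velocity fields

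For $b\in\mathbb R^2$, solve
$$\partial_\theta u^b+u^b\cdot\nabla u^b+u^b=E,\qquad u^b(0)=b,$$
and write $u=u^0$. Along its trajectories, $B^b=\nabla u^b$ solves the first equation of (8) with zero initial value. It is therefore symmetric, and
$$\|B^b(\theta)\|_\infty\le\int_0^\theta e^{-(\theta-s)/2}\|\nabla E(s)\|_\infty\,ds.$$
Thus $\|B^b\|_\infty\le2\delta$ and, by Young's inequality, $\int\|B^b\|_\infty^2\,d\theta\le4\delta$. In particular, characteristics do not cross and $u^b$ is smooth on all of $[0,\Theta]$.

We use the Moser inequalities, for $|\alpha|\le4$:
$$\|\partial^\alpha(u\cdot\nabla\phi)-u\cdot\nabla\partial^\alpha\phi\|_2+\|\partial^\alpha(\phi\nabla u)\|_2\le C\bigl(\|\nabla u\|_\infty\|\phi\|_{H^4}+\|\phi\|_\infty\|\nabla u\|_{H^4}\bigr).$$
They give $\partial_\theta\|B^b\|_{H^4}+\frac12\|B^b\|_{H^4}\le C\|N\|_{H^4}$. Hence, uniformly in $b$,

$$\|B^b(\theta)\|_{H^4}\le C\sup_{s\le\theta}\|N(s)\|_{H^4}.\tag{14}$$

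We claim that for both equations

$$\partial_\theta N+\operatorname{div}(Nu)=-\operatorname{div}J,\qquad\|J\|_{H^3}\le C\varepsilon_0e^{-\theta/8},\qquad\|\nabla u\|_{H^4}\le Ce^{C\delta\theta}.\tag{15}$$

The proofs use the multi-fluid and phase–amplitude decompositions familiar from Grenier's work [G1, G2].

### 4.2. Proof of (15) for (VP)

With $p=v-z$, the characteristics are $\partial_\theta z=p$ and $\partial_\theta p=E-p$. Those starting with $p=b$ are the trajectories of $u^b$. Hence $N=\int n^b\,db$, where
$$\partial_\theta n^b+\operatorname{div}(n^bu^b)=0,\qquad n^b(0,z)=f_0(z,z+b).$$
The equation in (15) therefore holds with $J=\int n^b(u^b-u)\,db$.

Along a trajectory, $d^b=\operatorname{div}u^b$ satisfies $\frac{d}{d\theta}d^b+d^b\ge-2|B^b|^2$, because $N\ge0$. So $\int_0^\theta d^b\ge-8\delta$, and $\|n^b(\theta)\|_\infty\le2\|n^b(0)\|_\infty$. The Moser inequalities now give
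$$\partial_\theta\|n^b\|_{H^4}\le C\delta\|n^b\|_{H^4}+C\|n^b(0)\|_{H^4}\|B^b\|_{H^4}.$$
Integrate against $\langle b\rangle\,db$ and use (14), $\varepsilon_0\le\delta$ and Gronwall's lemma. We obtain
$$\int\langle b\rangle\|n^b\|_{H^4}\,db+\sup_b\|B^b\|_{H^4}\le C\varepsilon_0e^{C\delta\theta}.$$

The difference $w^b=u^b-u$ solves
$$(\partial_\theta+u^b\cdot\nabla)w^b+w^b+B^0w^b=0,$$
so $\|w^b\|_\infty\le|b|e^{-(1-2\delta)\theta}$. Also
$$\|n^bw^b\|_{H^4}\le C\|n^b\|_{H^4}\bigl(\|w^b\|_\infty+\|\nabla w^b\|_{H^3}\bigr).$$
Therefore
$$\|J\|_2\le C\varepsilon_0e^{-(1-C\delta)\theta},\qquad\|J\|_{H^4}\le C\varepsilon_0e^{C\delta\theta}.$$
Interpolation gives $\|J\|_{H^3}\le C\varepsilon_0e^{-(1/4-C\delta)\theta}$, which proves (15).

### 4.3. Proof of (15) for (SP)

The field $U(t,x)=z+u(\theta,z)$ is curl-free and solves $\partial_tU+U\cdot\nabla_xU=-\nabla V$. Hence $U=\nabla S$, where
$$\partial_tS+\tfrac12|\nabla S|^2+V=0,\qquad S(0,x)=\tfrac12|x|^2.$$
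Write $\psi=T^{-1}a(\theta,z)e^{iS/\hbar}$. Then $N=|a|^2$, $\|a(0)\|_{H^4}^2=\varepsilon_0$, and
$$\partial_\theta a+u\cdot\nabla a+\tfrac12a\operatorname{div}u=\tfrac{i\hbar}2e^{-\theta}\Delta a.$$
The equation in (15) holds with $J=\hbar e^{-\theta}\operatorname{Im}(\bar a\nabla a)$.

By (13), $\|a\|_\infty\le\sqrt\delta$, so $\|N\|_{H^4}\le C\sqrt\delta\,\|a\|_{H^4}$. Since $i\Delta$ is skew-adjoint, the Moser inequalities and (14) give
$$\partial_\theta\|a\|_{H^4}\le C\delta\sup_{s\le\theta}\|a(s)\|_{H^4}.$$
Thus $\|a\|_{H^4}\le\sqrt{\varepsilon_0}\,e^{C\delta\theta}$. As $\|J\|_{H^3}\le Ce^{-\theta}\|a\|_{H^4}^2$, (15) follows.

### 4.4. Decay and the circular law

Since $H^2\subset C^{1/2}$, Proposition 4 applies with $G=-\operatorname{div}J$ and $\varepsilon=C_*\varepsilon_0$, for an absolute $C_*\ge1$. By (6), the three quantities in (13) are at most $2\varepsilon$, $A\varepsilon$ and $A^2\varepsilon$. For small $\varepsilon_*$ these are below $\delta/2$. Hence (13), (15), (6) and (7) hold for all time. The first bound in (a) follows from (6).

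We have $R(t,y)=\frac{\tau^2}{MT^2}N(\theta,\tau y/T)$, and (1) gives
$$\frac{\tau^2\eta}{MT^2}=\frac1\pi+O(\ell).$$
So (6) and (7) imply
$$\limsup_{t\to\infty}\|R\|_\infty\le\frac1\pi,\qquad\int_{\mathbb D}(R-\nu)_+=O(\ell).$$
Since $\int|y|^2\nu=\frac12$, estimate (4) gives
$$\int\bigl||y|^2-1\bigr|\,|R-\nu|=\int(|y|^2-1)(R-\nu)+2\int_{\mathbb D}(1-|y|^2)(R-\nu)_+=O(\ell).$$
The annulus $\bigl||y|^2-1\bigr|\le\sqrt\ell$ has area $O(\sqrt\ell)$, and $R$ is bounded. Splitting into this annulus and its complement gives $\|R-\nu\|_1=O(\sqrt\ell)$.

It follows that $\|R\|_\infty\to1/\pi$, which by (1) completes (a). Convergence of the field follows from $\|K*\phi\|_\infty\le C\|\phi\|_1^{1/2}\|\phi\|_\infty^{1/2}$.

Finally, $\int x\rho$ is affine in $t$, with slope equal to the total momentum. If this is nonzero, then
$$(\ln t)^{-1/2}\lesssim\Bigl|\int yR\Bigr|\le2\|R-\nu\|_1+\int_{|y|>2}|y|R\le2\|R-\nu\|_1+O(\ell).$$
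This completes (b).

### 4.5. Modified scattering

Let $\Phi=\Phi_\theta(\xi)$ be the flow of $u$. Since $H^4\subset W^{2,\infty}$, differentiating the flow equation and using (15) gives
$$|\nabla\Phi|+|(\nabla\Phi)^{-1}|+|\nabla^2\Phi|+|\nabla^3\Phi|\le Ce^{C\delta\theta}.$$

For (VP), define

$$g(\theta,\xi,\zeta)=f\Bigl(t,\;T\Phi,\;\Phi+u(\theta,\Phi)+T^{-1}(\nabla\Phi)^{-\top}\zeta\Bigr).\tag{16}$$

This change of variables preserves volume. Along a characteristic, $w=e^\theta(p-u(\theta,z))$ satisfies $\partial_\theta w=-B^0w$. We have $z=\Phi_\theta(\xi)$ and $\zeta=(\nabla\Phi)^\top w$. By the symmetry of $B^0$,
$$\partial_\theta\xi=e^{-\theta}(\nabla\Phi)^{-1}w,\qquad\partial_\theta\zeta_l=\sum_{i,m}w_i\,\partial_l\partial_m\Phi_i\;\partial_\theta\xi_m.$$
On the support of $g$ we have $|w|\lesssim e^{2\delta\theta}$. There, this vector field and its first derivatives in $(\xi,\zeta)$ are $O(e^{-\theta/2})$. Hence the support of $g$ and $\nabla g$ remain bounded, and $\|\partial_\theta g\|_\infty=O(e^{-\theta/2})$.

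For (SP), define

$$g(\theta,\xi)=(\det\nabla\Phi)^{1/2}\,T\,\bigl(e^{-iS/\hbar}\psi\bigr)(t,T\Phi)=(\det\nabla\Phi)^{1/2}a(\theta,\Phi).\tag{17}$$

The map $\psi\mapsto g$ is unitary, and $\|\partial_\theta g\|_2=\frac\hbar2e^{-\theta}\|\Delta a\|_2=O(e^{-\theta/2})$.

Integrating in $\theta$ proves (c). ∎

## 5. Proof of Theorem 2

The statement on the second moment is (4). By (3), the family $R(\sigma)$ is tight. Let $\sigma_n\to\infty$ with $R(\sigma_n)\rightharpoonup\mu$. By (3), $\mu$ has finite second moment and finite logarithmic energy. In particular it has no atoms.

### 5.1. Limit points are stationary

As in [CG], we use windows of fixed length in the slow time $\ln\sigma$. Put
$$\langle\phi\rangle_n=\frac1{\sigma_n}\int_{\sigma_n}^{2\sigma_n}\phi\,d\sigma.$$
By (3) and Cauchy–Schwarz, $\langle k\rangle_n\to0$ and $\int_{\sigma_n}^{2\sigma_n}\sqrt k\,d\sigma\to0$. Since $\|j\|_1\le\sqrt k$, the continuity equation shows that $R(\sigma)\to\mu$ in $W_1$, uniformly for $\sigma\in[\sigma_n,2\sigma_n]$. Moreover,

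$$|I|\le C\sqrt k\quad\Longrightarrow\quad\langle I'+\sigma I\rangle_n\to0,\tag{18}$$

uniformly over functions $I$ with the same constant $C$.

Apply (18) and (2) to $I=\int\xi\cdot j$, where $\xi$ is smooth and bounded with bounded derivatives. The terms containing $\Pi$ and $\kappa$ are $O(k+\kappa^2)$, so

$$\Bigl\langle\int\xi\cdot(K*R-y)\,R\Bigr\rangle_n\to0.\tag{19}$$

After symmetrization, the interaction kernel is bounded and continuous off the diagonal. As $\mu$ has no atoms, we obtain

$$\frac12\iint\bigl(\xi(y)-\xi(z)\bigr)\cdot K(y-z)\,d\mu\,d\mu=\int\xi\cdot y\,d\mu.\tag{20}$$

Taking uniformly Lipschitz cutoffs of $\xi=y$ gives $\int|y|^2d\mu=\frac12$. By (4), the convergence on the windows therefore holds in $W_2$.

### 5.2. All limit points have the same energy

We use an interaction Morawetz estimate in the spirit of [PV]. For $0<r\le1$ let $\phi(y)=\sqrt{r^2+|y|^2}$ and
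$$I=\iint\nabla\phi(y-z)\cdot j(y)R(z).$$
Then $|I|\le\sqrt k$. By (2) and (3), uniformly in $r$,
$$I'+\sigma I=I_1+I_2+I_3+O(1),$$
where
$$\begin{aligned}I_1&=\iint\nabla^2\phi(y-z):\bigl(\Pi(y)R(z)-j(y)\otimes j(z)\bigr),\\ I_2&=\frac{\kappa^2}4\iint\Delta\phi(y-z)\,\nabla R(y)\cdot\nabla R(z),\\ I_3&=\frac12\iiint\bigl(\nabla\phi(y-z)-\nabla\phi(x-z)\bigr)\cdot K(y-x)\,R(x)R(y)R(z).\end{aligned}$$

Symmetrization, convexity of $\phi$ and $j\otimes j\le R\Pi$ give $I_1\ge0$. The function $\Delta\phi=\phi^{-1}+r^2\phi^{-3}$ is a positive mixture of Gaussians, so $I_2\ge0$.

The integrand of $I_3$ is nonnegative, and $\nabla^2\phi\ge2^{-3/2}r^{-1}\mathrm{Id}$ on the ball of radius $r$. Hence
$$I_3\ge\frac cr\int\Bigl(\int_{|y-z|<r}R(y)\,dy\Bigr)^2R(z)\,dz.$$
By (18), $\langle I_3\rangle_n\le C$. Cauchy–Schwarz then gives
$$\Bigl\langle\iint_{|y-z|<r}R(y)R(z)\Bigr\rangle_n\le C\sqrt r.$$
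Integrating against $dr/r$ over $(0,r_0)$,
$$\Bigl\langle\iint\ln_+\frac{r_0}{|y-z|}\,R(y)R(z)\Bigr\rangle_n\le C\sqrt{r_0}.$$

Thus replacing $\ln|\cdot|$ in $\langle F(R)\rangle_n$ by the Lipschitz kernel $\ln\max(|\cdot|,r_0)$ costs $O(\sqrt{r_0})$. Letting $n\to\infty$ and then $r_0\to0$ gives $\langle F(R)\rangle_n\to F(\mu)$. Since $\mathcal E$ is monotone and $\langle k\rangle_n\to0$,

$$F(\mu)=\lim_{\sigma\to\infty}\mathcal E(\sigma).\tag{21}$$

### 5.3. Rigidity of stationary measures

Unlike the limiting equation in [CG], equation (20) has singular solutions. One example is the uniform measure on the circle of radius $1/\sqrt2$. The next proof squares the Cauchy transform, a device from the theory of critical measures [MR].

**Lemma 5.** Let $\mu$ be a probability measure with finite second moment and finite logarithmic energy that satisfies (20). If $\mu$ gives zero mass to every $C^1$ curve, then $\mu=\nu$.

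*Proof.* Identify $\mathbb R^2$ with $\mathbb C$ and put
$$\mathcal C(z)=\int\frac{d\mu(w)}{z-w},\qquad h=\mathcal C-\bar z,$$
so that $\bar\partial h=\pi\mu-1$. Applying (20) to $\xi$ and $i\xi$ gives
$$\frac12\iint\frac{\xi(w_1)-\xi(w_2)}{w_1-w_2}\,d\mu\,d\mu=\int\xi(w)\bar w\,d\mu.$$
Choose $\xi(w)=\int\varphi(z)(z-w)^{-1}d^2z$ with $\varphi\in C_c^\infty$. Finite energy justifies Fubini's theorem, and we find
$$\mathcal C(z)^2=2\int\frac{\bar w}{z-w}\,d\mu(w)\quad\text{a.e.}$$
Equivalently, almost everywhere,
$$h^2=Q,\qquad Q(z):=\bar z^2-2\int\frac{\bar z-\bar w}{z-w}\,d\mu(w).$$
The function $Q$ is continuous because $\mu$ has no atoms. It belongs to $W^{1,1}_{\rm loc}$, and $\bar\partial Q=-2h$.

Let $O$ be a small disc on whose closure $Q\ne0$. Choose a continuous square root $P\in W^{1,1}(O)$ of $Q$. Then $h=sP$ with $s$ measurable and $\pm1$-valued, and $\bar\partial P=-s$. The product rule, justified by mollifying $1/P$, gives
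$$\bar\partial s=\frac{\pi\mu-1}P-\frac{h\,\bar\partial P}{P^2}=\frac{\pi\mu}P\quad\text{in }O.$$
Since $s$ is real, its full gradient is a measure. Thus $\{s=1\}$ has locally finite perimeter in $O$.

By De Giorgi's structure theorem [AFP, §3.5], the perimeter measure of such a planar set is carried by countably many $C^1$ curves. The same is therefore true of $\mu|_O$, so $\mu(O)=0$. We conclude that
$$\operatorname{supp}\mu\subset\{Q=0\}\subset\{|z|\le\sqrt2\}.$$

Off the support, $h$ is smooth and $h^2=Q$. So $h$ has a continuous representative on $\mathbb C$ that vanishes on the support. The function $\operatorname{Im}(zh)=\operatorname{Im}(z\mathcal C)$ is harmonic off the support, zero on it, and tends to zero at infinity. By the maximum principle it vanishes identically. Up to sign, it is the angular derivative of $\ln|\cdot|*\mu$. Hence $\mu$ is radial.

The function $m(r)=\mu(\{|z|\le r\})$ is continuous, and Newton's theorem gives $zh=m(|z|)-|z|^2$. Thus $m(r)=r^2$ at $r=0$ and at every radius in the support. Since $m$ is constant on any gap between such radii, there is no gap. Therefore $m(r)=\min(r^2,1)$. ∎

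### 5.4. The dichotomy

Suppose (II) fails. By Lemma 5, $\nu$ is a limit point, so (21) gives $\lim\mathcal E=F(\nu)$. By (21) again, every limit point has energy $F(\nu)$.

The measure $\nu$ is the unique minimizer of $F$ among probability measures [ST, Theorem I.1.3 and §IV.6]. So it is the only limit point, and §5.1 gives convergence in $W_2$. Also $0\le k/2\le\mathcal E-F(\nu)\to0$. This is (I), which clearly excludes (II).

The $L^p$ condition in Theorem 2 says that $R$ is bounded in $L^p$ along a sequence of times. This produces an absolutely continuous limit point, so (II) fails.

### 5.5. Rotation-invariant data

By uniqueness the symmetry is preserved. Let $m(\sigma,y)=\int_{|z|<|y|}R(\sigma,z)\,dz$. Then
$$\nabla m=2\pi Ry,\qquad m'=-2\pi\,y\cdot j,\qquad y\cdot(K*R)=m.$$
Set $I=\int m\,y\cdot j$, so that $|I|\le C\sqrt k$. From (2),
$$\begin{aligned}I'+\sigma I={}&\int m(m-|y|^2)R+\int m\operatorname{tr}\Pi+2\pi\int\bigl(R\,y\cdot\Pi y-(y\cdot j)^2\bigr)\\&+\frac{\pi\kappa^2}2\int|y|^2|\nabla R|^2-2\pi\kappa^2\int R^2.\end{aligned}$$
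The three middle terms are nonnegative. The last vanishes for (VP). For (SP) it is $O(k)$, because $\|\chi\|_4^4\le C\|\chi\|_2^2\|\nabla\chi\|_2^2$. By (18),
$$\limsup_n\Bigl\langle\int m(m-|y|^2)R\Bigr\rangle_n\le0.$$

Let $r(s)$, $0<s<1$, be the quantile function of $|y|$ under $\mu$. Convergence in $W_2$ implies that the corresponding quantile functions of $R(\sigma)$ converge to $r$ in $L^2(0,1)$, uniformly on the windows. Hence
$$\int_0^1s\,(s-r^2)\,ds\le0.$$

Next, (19) with $\xi=\varphi(|y|^2)y$ and $\varphi\in C_c^\infty(\mathbb R)$ gives
$$\int_0^1\varphi(r^2)(s-r^2)\,ds=0.$$
Taking $\varphi\ge0$ supported in $(1,\infty)$ shows that $r\le1$. Taking $\varphi(x)=x$ on $[0,1]$ and subtracting then gives $\int_0^1(s-r^2)^2ds\le0$.

So $r(s)=\sqrt s$. As $\mu$ is radial, $\mu=\nu$, and (I) holds. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

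[BD] C. Bardos, P. Degond, Global existence for the Vlasov–Poisson equation in 3 space variables with small initial data, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 2 (1985).

[BKR] J. Batt, M. Kunze, G. Rein, On the asymptotic behavior of a one-dimensional, monocharged plasma and a rescaling method, *Adv. Differential Equations* 3 (1998).

[BLL] A. Bertozzi, T. Laurent, F. Léger, Aggregation and spreading via the Newtonian potential: the dynamics of patch solutions, *Math. Models Methods Appl. Sci.* 22 (2012).

[BMP] J. Ben-Artzi, B. Morisse, S. Pankavich, Asymptotic growth and decay of two-dimensional symmetric plasmas, arXiv:2202.03717.

[BVV] L. Bigorgne, A. Velozo Ruiz, R. Velozo Ruiz, Modified scattering of small data solutions to the Vlasov–Poisson system with a trapping potential, arXiv:2310.17424.

[CG] R. Carles, I. Gallagher, Universal dynamics for the defocusing logarithmic Schrödinger equation, *Duke Math. J.* 167 (2018); arXiv:1611.06083.

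[DR] J. Dolbeault, G. Rein, Time-dependent rescalings and Lyapunov functionals for the Vlasov–Poisson and Euler–Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics, *Math. Models Methods Appl. Sci.* 11 (2001); arXiv:math/9910041.

[G1] E. Grenier, Oscillations in quasineutral plasmas, *Comm. Partial Differential Equations* 21 (1996).

[G2] E. Grenier, Semiclassical limit of the nonlinear Schrödinger equation in small time, *Proc. Amer. Math. Soc.* 126 (1998).

[HX] W. Huang, M. Xie, A common structure for modified scattering: Vlasov–Riesz, Hartree, and their coupling, arXiv:2610.02643.

[IPWW] A. Ionescu, B. Pausader, X. Wang, K. Widmayer, On the asymptotic behavior of solutions to the Vlasov–Poisson system, *Int. Math. Res. Not.* (2022).

[IRW] M. Iacobelli, S. Rossi, K. Widmayer, On the stability of vacuum in the screened Vlasov–Poisson equation, arXiv:2410.17978.

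[Ma] S. Masaki, Energy solution to Schrödinger–Poisson system in the two-dimensional whole space, arXiv:1001.4308.

[MR] A. Martínez-Finkelshtein, E. Rakhmanov, Critical measures, quadratic differentials, and weak limits of zeros of Stieltjes polynomials, arXiv:0902.0193.

[PV] F. Planchon, L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[ST] E. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

[UO] S. Ukai, T. Okabe, On classical solutions in the large in time of two-dimensional Vlasov's equation, *Osaka J. Math.* 15 (1978).
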